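\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nw}[1]{(\boldsymbol\nu #1)}
\newcommand{\nil}{\mathbf 0}
\newcommand{\kil}[1]{#1\lightning}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\req}{\mathsf{req}\,}
\newcommand{\acc}{\mathsf{acc}\,}
\newcommand{\tend}{\mathsf{end}}
\newcommand{\dc}[2]{\mathsf{do}\;#1\;\mathsf{catch}\;#2}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\rn}[1]{\textup{\textsf{(#1)}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[3]{\dfrac{#2}{#3}\;{\text{\footnotesize\rn{#1}}}}
\newcommand{\Case}{\smallskip\noindent\textbf{Case}\ }

\title{Affine Sessions under Arbitrary Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

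\begin{document}
\maketitle

\begin{abstract}
Affine sessions allow a process to abandon a conversation by cancelling its
endpoint. Mostrous and Vasconcelos proved that cancellation is compatible
with progress for typed processes that are finite and connected as a tree.
We determine when it preserves liveness in general: for race-free
processes with any topology, recursion, delegation and replicated servers,
subject to any number of crashes, link failures and timeouts. A process is
live under all failures if and only if it is live when the only failures are
timeouts at its \emph{recovery points}, which are the handlers that do not
simply abort and the branchings that have no handler. Thus a process without
recovery points is live under all failures as soon as it is live under none.
Failures then add no parallel rounds and at most double the number of steps,
which is optimal. Consequently, any method that proves liveness of processes
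without cancellation gives one for affine processes. As an application we
strengthen the progress theorem to liveness under arbitrary failures, for a
larger type system that admits cyclic and recursive components.
\end{abstract}

\section{Introduction}\label{sec:intro}

A session is a structured conversation held over the two endpoints of a
channel~\cite{HVK}. For example, in
$\nw{ab}(\ov a c.a(x).\nil\mid b(y).\ov b y.\nil)$ the left process sends $c$
on endpoint $a$, and the right process receives it on $b$ and sends it back.
If the left process disappears after its output, the right one waits for ever.

The affine sessions of Mostrous and Vasconcelos~\cite{MV} make such a
departure visible. The departing process leaves behind a \emph{cancellation}
$\kil a$. An action on $b$ that meets $\kil a$ is skipped, and whatever it was
sending or receiving is cancelled in turn. A branching on $b$ takes a default
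branch. An action $\rho$ protected by a handler, $\dc\rho Q$, is replaced
by~$Q$.

Their progress theorem~\cite[Lemma~5.6 and Corollary~5.9]{MV} says that a
typed process which cannot reduce is either inactive or can be made to reduce
by supplying a partner. It concerns one step, and it rests on two restrictions.
Processes and types are finite. Moreover, as in the linear-logic systems on
which it is modelled~\cite{CP}, two processes are composed along at most one
session, so that networks are trees. Recursion and multiparty sessions are
left there for future work. Later results on cancellation~\cite{EGV,AMPST,Maty}
are also tied to particular type systems. They assume a tree, a single
multiparty session, or actors that never block on a particular session.

\subsection*{From progress to liveness under failures}

We ask the question independently of any type system. Call a process
\emph{live} if, under fair scheduling and without failures, every pending
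action is eventually consumed. Call it \emph{resilient} if the same holds when
an adversary may crash threads and servers, break links and cause timeouts, at
any moment and infinitely often. Failures are signalled by cancellations, which
propagate by the rules of~\cite{MV}. Is every live process resilient?

The answer is no, and we identify the obstruction exactly. A \emph{recovery
point} is a handler that does something other than cancel the endpoints of its
thread, or a branching with several labels and no handler. Our only standing
assumption is the syntactic discipline that prevents two threads from racing
for a session endpoint. We prove the following.

\begin{enumerate}
\item A process is resilient if and only if it is live when the only failures
  are timeouts at recovery points (Theorem~\ref{thm:main}). Without recovery
  points, resilience and liveness coincide.
\item For a live process without recovery points, failures create no new
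  communication, delay no thread by even one parallel round, and at most
  double the number of steps. The factor two is attained
  (Theorem~\ref{thm:cost}).
\item Replace the cancellations of a process by arbitrary code on the same
  endpoints, and its recovery points by internal choices. If the result, which
  has no affine construct left, is live, then the original is resilient
  (Theorem~\ref{thm:cover}).
\item Every closed process typed in~\cite{MV} is resilient and terminates.
  Resilience persists when the type system is enlarged with a rule for cyclic
  and recursive components (Theorem~\ref{thm:progress}).
\end{enumerate}

A faulty run cannot be simulated step by step by a failure-free one. A thread
that skips an action runs ahead of its partners, so the network reaches states
that are otherwise unreachable. We therefore compare whole runs. Threads and
endpoints receive names that do not depend on the schedule, and we follow the
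successive owners of one endpoint through both runs.

Section~\ref{sec:example} gives examples, and Section~\ref{sec:calculus}
defines the calculus and its failures. Section~\ref{sec:typing} presents the
enlarged type system. Section~\ref{sec:properties} proves the results and shows
that their hypotheses are needed. Section~\ref{sec:related} compares them with
earlier work. The appendix proves one lemma on typed processes without
cancellation.

\section{Failures by Example}\label{sec:example}

We write $\ov a.P$ and $a.P$ for sending and receiving a signal, that is, for
selection and branching with one fixed label. Consider a ring of $n\ge3$ nodes
passing a token, where $b_0$ stands for $b_n$:
\[
 \nw{a_1b_1}\cdots\nw{a_nb_n}(\ov{a_1}.N_1\mid N_2\mid\dots\mid N_n)
 \qquad\qquad N_i= b_{i-1}.\ov{a_i}.N_i
\]
The ring is cyclic and recursive, so it lies outside the system of~\cite{MV}.
It is live and has no recovery points, so Theorem~\ref{thm:main} shows that it
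is resilient. If $N_2$ crashes, for instance, then $b_1$ and $a_2$ are
cancelled. From then on $N_1$ skips its outputs, $N_3$ skips its inputs, and
all other links continue to carry signals.

In the next network a coordinator repeatedly tells two replicas in which order
to use the two channels between them:
\begin{align*}
 \mathsf{Sys}&=\nw{pp'}\nw{qq'}\nw{cc'}\nw{dd'}
      (\mathsf{Coord}\mid\mathsf{Left}\mid\mathsf{Right})\\
 \mathsf{Coord}&=(\ov p\triangleleft\mathsf{cd}.\ov q\triangleleft\mathsf{cd}.\mathsf{Coord})
      \sqcap(\ov p\triangleleft\mathsf{dc}.\ov q\triangleleft\mathsf{dc}.\mathsf{Coord})\\
 \mathsf{Left}&=p'\triangleright\{\mathsf{cd}.\ov c.\ov d.\mathsf{Left},\
      \mathsf{dc}.\ov d.\ov c.\mathsf{Left}\}\\
 \mathsf{Right}&=q'\triangleright\{\mathsf{cd}.c'.d'.\mathsf{Right},\
      \mathsf{dc}.d'.c'.\mathsf{Right}\}
\end{align*}
Here $\sqcap$ is internal choice. The network is live, and every channel
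follows a recursive binary session type. Suppose that $\mathsf{dc}$ is the
default branch, and that the coordinator crashes just after sending
$\mathsf{cd}$ to $\mathsf{Left}$. Then $\mathsf{Right}$ takes the default and
waits on $d'$, while $\mathsf{Left}$ waits on $c$. The replicas are deadlocked.
The other default fails symmetrically.

The repair is to give each of the two branchings a handler that \emph{aborts},
namely $\kil c\mid\kil d$ and $\kil{c'}\mid\kil{d'}$. This does not change the
failure-free runs, and it removes all recovery points. The repaired network is
therefore resilient, and no failure has to be examined to establish it.

\section{The Process Calculus and its Failures}\label{sec:calculus}

We use the calculus of~\cite{MV}, extended with internal choice, recursion and
spontaneous failures.

\subsection*{Syntax}

Prefixes, processes and handler contexts are given by
\begin{align*}
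 \rho&::= a(x).P \;\mid\; \ov a c.P \;\mid\; a\triangleright\{l_i.P_i\}_{i\in I}
      \;\mid\; \ov a\triangleleft l_k.P \;\mid\; \req\ov a c.P\\
 P&::= H[\rho] \;\mid\; P\sqcap Q \;\mid\; \acc a(x).P \;\mid\; \kil a
      \;\mid\; \nil \;\mid\; (P\mid Q) \;\mid\; \nw{ab}P\\
 H&::= [\,] \;\mid\; \dc{[\,]}{P}
\end{align*}
The prefixes are input, output, branching, selection and request. In a prefix
or an accept, $a$ is the \emph{subject}, and $c$, when present, is the
\emph{object}. Index sets are finite, non-empty and totally ordered, and the
branch of greatest index is the \emph{default}. We call $H[\rho]$ and
$P\sqcap Q$ \emph{threads}, and the replicated accept $\acc a(x).P$ a
\emph{server}. Threads, servers and cancellations are the \emph{atoms}. A prefix
without handler is \emph{bare}.

A process may be an infinite tree, provided every infinite path passes through
infinitely many threads or servers. Guarded recursive definitions denote their
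unfoldings.

Restriction binds $a$ and $b$, and input and accept bind $x$. We also regard
every prefix other than a request as binding its subject in each continuation,
where it stands for the rest of the session. Each binder declares its variable
to be of one of two \emph{sorts}, linear or shared. Let $\lin(P)$ be the set of
free linear variables of $P$. All processes are assumed \emph{well formed},
meaning that every subterm satisfies the following.
\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item The subject of a request is shared. The subject of any other prefix, or
  of a server, is linear.
\item In $P\mid Q$, the sets $\lin(P)$ and $\lin(Q)$ are disjoint.
\item A linear object differs from the subject and is not free in the
  continuation.
\item In $\acc a(x).P$ we have $\lin(P)\subseteq\{x\}$.
\item In $\dc\rho Q$ with subject $a$ we have
  $\lin(Q)\subseteq\lin(\rho)\setminus\{a\}$.
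\end{enumerate}
These conditions only prevent linear variables from being duplicated. They
require neither duality nor acyclicity.

\begin{defi}[Recovery Point]
In $\dc\rho Q$ with subject $a$, the handler $Q$ is an \emph{abort} if it is a
parallel composition of cancellations, possibly $\nil$, with
$\lin(Q)=\lin(\rho)\setminus\{a\}$. A \emph{recovery point} is a thread with a
handler that is not an abort, or a bare branching with at least two labels.
\end{defi}

\subsection*{Reduction}

To compare different runs of a closed process, we present reduction with
environments and with a canonical choice of fresh names.

An \emph{address} is a pair of an \emph{instance} and a position in the syntax
tree of the process. An instance is either the initial one, or the address of a
request; in the second case it identifies the copy of a server body started by
that request. Each channel is named by the address of the restriction, or of
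the sending thread, that creates it. Its two \emph{endpoints} $v$ and $\ov v$
are \emph{peers}. An endpoint has the sort of the variable to which it is first
bound. A \emph{value} is an endpoint or $\bot$, which stands for any fresh
endpoint whose peer is already cancelled.

An \emph{agent} is a thread or server at some address, together with a value
for each of its free variables. It \emph{holds} these values, and we use the
words subject and object for the corresponding values too. Agents are
identified by their addresses, also across runs. A \emph{configuration} is a
finite set of agents together with a set $K$ of cancelled endpoints. We use
three operations.
\begin{itemize}
\item To \emph{cancel} a value is to add it to $K$ if it is a linear endpoint,
  and otherwise to do nothing.
\item To \emph{launch} a subterm, given an instance and values for its free
  variables, is to descend through its parallel compositions and restrictions,
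  creating a channel at each restriction. Each thread or server reached becomes
  an agent. For each $\kil a$ reached, the value of $a$ is cancelled.
\item To \emph{raise} a thread $H[\rho]$ is to remove it and cancel its subject,
  and then to proceed as follows. If there is a handler, launch it. Otherwise
  cancel the object, if any, and launch the continuation (the default one for a
  branching), giving the value $\bot$ to the variables bound by the prefix.
\end{itemize}
Unless stated otherwise, a subterm of an agent is launched in the instance and
with the values of that agent. The initial configuration is obtained by
launching the whole process. The \emph{ordinary steps} are these.
\begin{description}[font=\normalfont,leftmargin=5.4em,labelwidth=4.9em]
\item[\rn{R-Com}] Take threads $H[\ov a c.P]$ and $H'[b(x).Q]$ whose subjects are
  peers, with $c$ and $x$ of the same sort. Remove them, create a channel, and
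  launch $P$ and $Q$, with $a$ and $b$ bound to its first and second endpoint
  and $x$ bound to the value of $c$.
\item[\rn{R-Bra}] Take threads $H[\ov a\triangleleft l_k.P]$ and
  $H'[b\triangleright\{l_i.Q_i\}_{i\in I}]$ whose subjects are peers, with
  $k\in I$. Remove them, create a channel for $a$ and $b$ as above, and launch
  $P$ and $Q_k$.
\item[\rn{R-Ses}] Take a thread $H[\req\ov a c.P]$ and a server $\acc b(x).Q$
  whose subjects are peers, with $c$ and $x$ of the same sort. Remove the thread
  and launch $P$. Launch $Q$ in the instance named by the thread, with $x$ bound
  to the value of $c$.
\item[\rn{R-Sum}] Remove a thread $P\sqcap Q$ and launch one of $P$ and $Q$.
\item[\rn{R-Exc}] Raise a thread whose subject is $\bot$ or has its peer in $K$.
\end{description}
The first three are the \emph{communications}.

On the typed processes of~\cite{MV}, these steps are the reductions of that
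paper with the choice of bound names made explicit. The channel created by
\rn{R-Com} or \rn{R-Bra} is an $\alpha$-conversion of the old one, and
\rn{R-Exc} collects the rules \rn{C-Req}, \rn{C-Out}, \rn{C-Inp}, \rn{C-Sel},
\rn{C-Bra} and \rn{C-Cat}. The remaining rule, \rn{C-Acc}, only deletes the
cancellation of a shared endpoint, which we do not record.\footnote{Steps by
\rn{C-Acc} have to be disregarded in any statement about termination. Since
$\kil b\equiv\kil b\mid\kil b$ in~\cite{MV}, that rule reduces
$\nw{ab}(\acc a(x).\nil\mid\kil b)$ to itself.}

\subsection*{Failures}

There are three kinds of \emph{failure}, each possible at any time.
\begin{description}[font=\normalfont,leftmargin=5.4em,labelwidth=4.9em]
\item[\rn{F-Crash}] Remove an agent and cancel all the values it holds.
\item[\rn{F-Link}] Cancel the value of one variable of one agent, and replace it
  by $\bot$.
\item[\rn{F-Time}] Raise a thread $H[\rho]$. We say that it \emph{times out}.
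\end{description}

A \emph{run} is a finite or infinite sequence of ordinary steps and failures
from the initial configuration. An agent is launched at most once in a run,
because a thread is removed at most once and each copy of a server body has its
own instance. A thread is \emph{enabled} in a configuration if some ordinary
step from it removes the thread. A run is \emph{fair} if no thread is enabled in
all configurations from some point on; for a finite run, this means that no
thread is enabled at the end. A run is \emph{complete} if every thread that
appears in it is eventually removed. Servers may remain.

\begin{defi}[Liveness, Resilience, Trial]
A closed process is \emph{live} if all its fair failure-free runs are complete,
and \emph{resilient} if all its fair runs are complete. A \emph{trial} is a run
whose only failures are timeouts of recovery points.
\end{defi}

Fairness never forces a failure. Every finite run extends to a fair one by
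ordinary steps, by always serving the oldest enabled thread. Hence, whatever has
happened to a resilient process so far, each of its pending threads can be
consumed by ordinary steps alone.

\section{Typing}\label{sec:typing}

We now enlarge the type system of~\cite{MV}. Theorems~\ref{thm:main}
and~\ref{thm:cost} do not depend on this section.

\subsection*{Types}

Session types are the finite terms
\[
 T,U::=\tend\mid {!}T.U\mid {?}T.U\mid\oplus\{l_i:T_i\}_{i\in I}
   \mid\&\{l_i:T_i\}_{i\in I}\mid\req T\mid\acc T .
\]
Duality is the involution with $\ov{\tend}=\tend$,
$\ov{{!}T.U}={?}T.\ov U$, $\ov{\oplus\{l_i:T_i\}}=\&\{l_i:\ov{T_i}\}$ and
$\ov{\req T}=\acc T$. Variables of type $\tend$ or $\req T$ are shared, and all
others are linear. An \emph{interface} $\Gamma$ is a finite map from variables
to types. The union $\Gamma,\Delta$ is defined when each common variable has the
same request type in both. We write $\req\Gamma$ for an interface containing
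only request types.

The \emph{characteristic process} of a type is a variant of those
in~\cite{CDYP,MV}:
\begin{align*}
 \chi(a:\tend)=\chi(a:\req T)&=\nil\\
 \chi(a:{!}T.U)&=\nw{cd}(\ov a c.\chi(a:U)\mid\chi(d:\ov T))\\
 \chi(a:{?}T.U)&=a(x).(\chi(a:U)\mid\chi(x:T))\\
 \chi(a:\oplus\{l_i:T_i\}_{i\in I})&=\textstyle\bigsqcap_{i\in I}\ov a\triangleleft l_i.\chi(a:T_i)\\
 \chi(a:\&\{l_i:T_i\}_{i\in I})&=a\triangleright\{l_i.\chi(a:T_i)\}_{i\in I}\\
 \chi(a:\acc T)&=\acc a(x).\chi(x:T)
\end{align*}
For $\Gamma=a_1:T_1,\dots,a_n:T_n$ we put
\[
 \chi_\Gamma[L]=\nw{a_1b_1}\cdots\nw{a_nb_n}
   (L\mid\chi(b_1:\ov{T_1})\mid\dots\mid\chi(b_n:\ov{T_n})).
\]
We call $\Gamma$ \emph{flat} if each $T_i$ is built from $\oplus$, $\&$ and
$\tend$, and is not $\tend$ itself.

\subsection*{Covers}

A process is \emph{plain} if it has no cancellations and no handlers. A cover
of $P$ is a plain process that carries on where $P$ cancels, and that makes an
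internal choice where $P$ may recover.

\begin{defi}[Cover]\label{def:cover}
Let $\preceq$ be the largest relation between processes and plain processes such
that $P\preceq L$ implies $\lin(P)=\lin(L)$ and one of the clauses below. Here
$\rho\preceq^\circ\rho'$ means that the two prefixes differ only in their
continuations, and that these are related by $\preceq$.
\begin{enumerate}[label=(\arabic*)]
\item $P$ is a parallel composition of cancellations, possibly $\nil$.
\item $P$ and $L$ are both parallel compositions, both restrictions, both
  servers or both choices. They differ only in their immediate subprocesses, and
  these are related by $\preceq$.
\item $P=H[\rho]$ is not a recovery point, and $L=\rho'$ with
  $\rho\preceq^\circ\rho'$.
\item $P=\dc\rho Q$ with subject $a$, and $L=\rho'\sqcap L'$ with
  $\rho\preceq^\circ\rho'$ and $(\kil a\mid Q)\preceq L'$.
\item $P=\rho$ is a bare branching on $a$, and
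  $L=\rho'\sqcap(G\mid\nw{ab}(L'\mid G'))$, where $\rho\preceq^\circ\rho'$, the
  process $L'$ is the default continuation of $\rho'$, $\lin(G)=\{a\}$ and
  $\lin(G')\subseteq\{b\}$.
\end{enumerate}
When $P\preceq L$ we say that $L$ \emph{covers} $P$.
\end{defi}

\subsection*{Typing rules}

\begin{figure}[t]
\small
\begin{gather*}
\tr{Out}{\Gamma,a:U\vdash P}{\Gamma,a:{!}T.U,c:T\vdash\ov a c.P}\qquad
\tr{In}{\Gamma,x:T,a:U\vdash P}{\Gamma,a:{?}T.U\vdash a(x).P}\\[1.5ex]
\tr{Sel}{\Gamma,a:T_k\vdash P\qquad k\in I}
   {\Gamma,a:\oplus\{l_i:T_i\}_{i\in I}\vdash\ov a\triangleleft l_k.P}\qquad
\tr{Bra}{\Gamma,a:T_i\vdash P_i\quad\text{for all }i\in I}
   {\Gamma,a:\&\{l_i:T_i\}_{i\in I}\vdash a\triangleright\{l_i.P_i\}_{i\in I}}\\[1.5ex]
\tr{Req}{\Gamma\vdash P}{\Gamma,a:\req T,c:T\vdash\req\ov a c.P}\qquad
\tr{Acc}{\req\Gamma,x:T\vdash P}{\req\Gamma,a:\acc T\vdash\acc a(x).P}\\[1.5ex]
\tr{Res}{\Gamma,a:T\vdash P\qquad\Delta,b:\ov T\vdash Q}{\Gamma,\Delta\vdash\nw{ab}(P\mid Q)}\qquad
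\tr{Mix}{\Gamma\vdash P\qquad\Delta\vdash Q}{\Gamma,\Delta\vdash P\mid Q}\qquad
\tr{Nil}{}{\emptyset\vdash\nil}\\[1.5ex]
\tr{Weak}{\Gamma\vdash P\qquad T=\tend\text{ or }T=\req U}{\Gamma,a:T\vdash P}\qquad
\tr{Cancel}{}{a:T\vdash\kil a}\\[1.5ex]
\tr{Catch}{\Gamma,a:T\vdash\rho\qquad\Gamma\vdash Q\qquad\rho\text{ has subject }a}
   {\Gamma,a:T\vdash\dc\rho Q}\\[1.5ex]
\tr{Sum}{\Gamma\vdash P\qquad\Gamma\vdash Q}{\Gamma\vdash P\sqcap Q}\qquad
\tr{Net}{\Gamma\text{ flat}\qquad P\preceq L\qquad\chi_\Gamma[L]\text{ live}}{\Gamma\vdash P}
\end{gather*}
\caption{Typing rules}\label{fig:typing}
\end{figure}

The rules are in Figure~\ref{fig:typing}. Derivations are finite, and variables
bound by a rule do not occur in $\Gamma$ or $\Delta$. In \rn{Net}, the free
variables of $P$ and of $L$ are those of $\Gamma$. By induction on derivations,
if $\Gamma\vdash P$ then $P$ is well formed, its free variables are in $\Gamma$,
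and $\lin(P)$ is the set of linear variables of $\Gamma$. By induction on $T$, we
have $a:T\vdash\chi(a:T)$, without \rn{Cancel}, \rn{Catch} or \rn{Net}.

Without \rn{Sum} and \rn{Net} this is the system of~\cite{MV}, with contraction
built into the union of interfaces and with the derived rule \rn{Mix} made
primitive. That paper types processes up to structural congruence. Congruent
processes have the same reductions, so we work with a representative that the
rules type directly.

Rule \rn{Net} admits a component with any internal topology, recursion and
delegation. Its premise mentions only failure-free runs of a plain process. For
example, let the coordinator of Section~\ref{sec:example} receive its first
label on a free endpoint $s$, and put an abort on every branching with two
labels. The network without the aborts is a cover, and \rn{Net} gives the
interface $s:\&\{\mathsf{cd}:\tend,\mathsf{dc}:\tend\}$. The other rules can then
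place this network inside a server or a handler, or connect it to a client with
handlers of its own.

\section{Properties}\label{sec:properties}

We first compare an arbitrary run with a suitable trial. The characterisation
of resilience, the bounds on cost and the progress theorem all follow from this
comparison.

\begin{lem}[Ownership]\label{lem:own}
The following hold in every run.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $K$ only grows. At any moment a linear endpoint is the value of at
  most one variable of at most one agent, and of none if it is in $K$. If after
  its creation it is ever neither held nor in $K$, it stays so.
\item A linear endpoint is the subject of at most one agent of the run. That
  agent keeps it until it is cancelled, or until the agent takes part in
  \rn{R-Com} or \rn{R-Bra}.
\end{enumerate}
\end{lem}
\begin{proof}
By the conditions on sorts in the steps, the value of a variable is $\bot$ or an
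endpoint of the same sort. By (W2)--(W5), each linear value of a removed agent
is cancelled, or passed to a single variable of a single new agent, or
discarded. All other linear endpoints given to new agents are fresh, and
\rn{F-Link} cancels the value it overwrites. This gives (a). A linear subject is
never passed on: the prefix rebinds it, it is not the object, and no handler or
server body mentions it. This gives (b).
\end{proof}

In particular, an enabled thread can take part in only one ordinary step, up to
the side taken in a choice, and no other ordinary step disables it.

\subsection*{Comparing runs}

For a run $\pi$, let $F_\pi$ be the set of recovery-point threads that $\pi$
raises, whether by \rn{R-Exc} or by \rn{F-Time}.

\begin{defi}[Companion]
A \emph{companion} of $\pi$ is a fair trial $\tau$ of the same process such that
\begin{enumerate}[label=(\roman*)]
\item a thread appearing in $\tau$ times out if and only if it belongs to $F_\pi$;
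\item a choice thread resolved in both runs is resolved in the same way.
\end{enumerate}
\end{defi}

In a trial, servers are never removed and the values of an agent never change.

\begin{lem}\label{lem:exists}
Every run $\pi$ has a companion.
\end{lem}
\begin{proof}
Call a step \emph{permitted} if it is the timeout of a thread in $F_\pi$, or an
ordinary step that removes no thread of $F_\pi$ and respects (ii). Order threads
by time of launch, breaking ties arbitrarily. Repeatedly take the oldest thread
that a permitted step can remove, and perform that step. Stop if there is none.
A thread has finitely many older ones, so no thread can have a permitted step
for ever. Threads of $F_\pi$ and choice threads always have one, so they are
removed, and (i) and (ii) hold.

Suppose that some other thread $t$ is enabled from some point on. If \rn{R-Exc}
ever applies to $t$, it does so for ever and is permitted. Otherwise $t$ can
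always communicate. The subject of its partner is linear, so by
Lemma~\ref{lem:own}(b) the partner is always the same agent. This agent is never
removed, so it is not in $F_\pi$, and the communication is permitted for ever.
Both cases are impossible. Hence the run is fair.
\end{proof}

\begin{lem}[Embedding]\label{lem:embed}
Let $\tau$ be a complete companion of $\pi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every agent of $\pi$ appears in $\tau$. At all times in $\pi$, each of its
  variables has either its value in $\tau$ or the value $\bot$.
\item Every communication, every resolution of a choice and every raising of a
  recovery point in $\pi$ is also performed in $\tau$, by the same agents.
\item If a step of $\pi$ removes a thread $t$ and launches an agent, then $\tau$
  launches that agent in the step that removes $t$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction along $\pi$. Suppose that both runs launch the same subterm in the
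same instance, with values related as in (a). Then they create the same channels
and the same agents, again with related values. This covers the initial
configuration. Consider now a step of $\pi$. The threads involved appear in
$\tau$ by the induction hypothesis, and are removed there because $\tau$ is
complete.

\Case a crash, a link failure, or the raising of a thread with an abort. No agent
is launched, and values change only to $\bot$.

\Case a choice, or the raising of a recovery point. By the definition of
companion, $\tau$ treats the thread in the same way and launches the same
subterm.

\Case the raising of a bare prefix with a single continuation. Whether $\tau$
removes the thread by a communication or by raising it, it launches this
continuation in the same instance. The variables bound by the prefix have the
value $\bot$ in $\pi$. The others have related values by the induction
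hypothesis.

\Case a communication between two agents. Their subjects are peers in $\pi$,
hence not $\bot$, hence the same in $\tau$. Neither agent is raised in $\pi$, so
neither times out in $\tau$. Take the first step of $\tau$ that removes one of
them. Call that one $t$ and the other $u$. The subject $w$ of $u$ is linear: if
the communication is \rn{R-Ses}, then $u$ is the server. Since $u$ holds $w$ just
before this step or at some later time, $w$ is not yet in $K$, by
Lemma~\ref{lem:own}(a). So the step is not \rn{R-Exc}. It is therefore a
communication of $t$ with an agent whose subject is $w$, and by
Lemma~\ref{lem:own}(b) that agent is $u$. The two runs thus launch the same
subterms in the same instances. The new channel, if any, has the same name, and
the transmitted values, if any, are related.
\end{proof}

The two runs may perform their common steps in very different orders. The next
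lemma shows that a thread of $\pi$ can nevertheless be held up only by threads
that $\tau$ removes earlier.

\begin{lem}[Enabling]\label{lem:enable}
Let $\tau$ be a complete companion of $\pi$. Let $C$ be a configuration of $\pi$
and $D$ a configuration of $\tau$, such that $\tau$ removes no thread of $C$
before $D$. If a thread $t$ belongs to both and is enabled in $D$, then it is
enabled in $C$.
\end{lem}
\begin{proof}
This is immediate if $t$ is a choice, or if \rn{R-Exc} applies to $t$ in $C$.
So assume that the subject of $t$ in $C$ is an endpoint $v$, and that
\begin{equation}\label{eq:notcancelled}
 \text{$\pi$ has not cancelled $\ov v$ up to $C$.}\tag{$*$}
\end{equation}
By Lemma~\ref{lem:embed}(a), the subject of $t$ in $D$ is also $v$. As $t$ is
enabled in $D$, either $\ov v$ is cancelled in $D$, or it is the subject of an
agent $u$ of $D$ that can communicate with $t$. In both cases $\ov v$ is linear,
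and $\tau$ has not discarded it before $D$.

We claim that \emph{in every configuration of $\tau$ from the creation of
$\ov v$ up to $D$, the endpoint $\ov v$ is held by an agent that also holds it in
$\pi$ at some time up to $C$}. By Lemma~\ref{lem:embed}(a), such an agent holds
$\ov v$ in the same variable in both runs. Note also that when a subterm is
launched, the value of a linear variable goes to the unique atom reached in
which the variable is free, if there is one. This destination depends only on
the subterm, the instance and the variable.

We prove the claim by induction along $\tau$. The endpoint $\ov v$ is created
together with $v$, so $\pi$ has created it by $C$. The two runs create it at the
same restriction or, by Lemma~\ref{lem:embed}(b), in the same communication. It
therefore has the same first destination in both. By \eqref{eq:notcancelled}
this destination is an agent.

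In $\tau$, the holder of $\ov v$ changes only when it is removed. Let $o$ be a
holder that $\tau$ removes before $D$. Then $o$ is a thread, and it is not in
$C$. By the induction hypothesis $o$ holds $\ov v$ in $\pi$ at some time up to
$C$, so $\pi$ removes $o$ before $C$. By \eqref{eq:notcancelled}, no link failure
has taken $\ov v$ from $o$, and the removal is neither a crash nor the raising
of a thread with an abort. Two possibilities remain.
\begin{itemize}
\item The removal is one of the steps in Lemma~\ref{lem:embed}(b). Then $\tau$
  removes $o$ by the same step, which does the same with $\ov v$.
\item The removal raises a bare prefix with a single continuation. This cancels
  the subject and the object, so by \eqref{eq:notcancelled} $\ov v$ is neither.
  It is thus the value of a variable that is free in the continuation, and both
  runs launch this continuation.
\end{itemize}
Either way $\ov v$ meets the same fate in both runs. It is not discarded in
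$\tau$ and not cancelled in $\pi$, so it passes to the same agent. This proves
the claim.

It follows that $\ov v$ is not cancelled in $D$. So the agent $u$ exists, and it
has subject $\ov v$ in $\pi$ at some time up to $C$. By
Lemma~\ref{lem:own}(b) and \eqref{eq:notcancelled}, it could have lost this
subject before $C$ only through \rn{R-Com} or \rn{R-Bra}. Its partner would then
have the linear subject $v$, and so would be $t$. But $t$ is still present in
$C$. Hence $u$ is in $C$ with subject $\ov v$, and it can communicate with $t$.
\end{proof}

\subsection*{Resilience}

\begin{thm}[Resilience]\label{thm:main}
A closed process is resilient if and only if all its fair trials are complete.
In particular, a closed process without recovery points is resilient if and only
if it is live.
\end{thm}
\begin{proof}
Trials are runs, so the condition is necessary. Conversely, let $\pi$ be a fair
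run. By Lemma~\ref{lem:exists} it has a companion $\tau$, which is complete by
assumption. Suppose that some threads of $\pi$ are never removed. They all
appear in $\tau$ and are removed there. Let $t$ be one that $\tau$ removes
first, and let $D$ be the configuration just before that step. Since $\pi$ does
not raise $t$, the step is not a timeout, so $t$ is enabled in $D$.

Only finitely many threads are removed in $\tau$ before $D$. By the choice of
$t$, each of them either never appears in $\pi$ or is removed in $\pi$. Hence,
from some point on, every configuration of $\pi$ contains $t$ and none of these
threads. By Lemma~\ref{lem:enable}, $t$ is enabled in all such configurations.
This contradicts fairness.

If there are no recovery points, the trials are the failure-free runs.
\end{proof}

The same comparison bounds the cost of failures. A \emph{round} consists of
finitely many failures, possibly none, followed by ordinary steps that remove
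exactly the threads enabled after those failures. Rounds measure parallel time.

\begin{thm}[Cost of Failures]\label{thm:cost}
Let $P$ be live and without recovery points. Let $\pi$ be any run of $P$, and let
$\tau$ be a fair failure-free run that agrees with $\pi$ on the choices resolved
in both.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every communication of $\pi$ is performed in $\tau$, by the same agents.
\item If $\tau$ has $N$ steps, then $\pi$ has at most $2N$ ordinary steps. This
  bound is attained for every $N$.
\item If both runs proceed in rounds, then a thread removed in round $n$ of
  $\tau$ is absent from $\pi$ from the end of its round $n$ on.
\end{enumerate}
\end{thm}
\begin{proof}
The run $\tau$ is a complete companion of $\pi$, so (a) is
Lemma~\ref{lem:embed}(b).

(b) A step removes at most two threads, so $\tau$ has at most $2N$ threads. These
include all threads of $\pi$, and each ordinary step of $\pi$ removes at least
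one. For equality, let one process send $N$ signals to another over one
channel. After an initial link failure, each of the $2N$ prefixes is consumed by
its own \rn{R-Exc} step.

(c) Let $r(t)$ be the round in which $\tau$ removes $t$. If a step of $\pi$
removes $t$ and launches a thread $t'$, then $r(t')>r(t)$, by
Lemma~\ref{lem:embed}(c). It therefore suffices to show, by induction on $n$,
that all threads present at the end of round $n$ of $\pi$ have $r>n$. This is
trivial for $n=0$. For $n>0$, let $C$ be the configuration after the failures of
round $n$ of $\pi$, and let $D$ be the one at the start of round $n$ of $\tau$.
All threads of $C$ have $r\ge n$, so Lemma~\ref{lem:enable} applies. Those with
$r=n$ are enabled in $D$, hence in $C$, and are removed in this round. The
threads launched after $C$ have $r>n$.
\end{proof}

The next result reduces resilience to a property of processes with no affine
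construct at all.

\begin{thm}[Covers]\label{thm:cover}
Let $P$ and $L$ be closed, with $P\preceq L$. If $L$ is live, then $P$ is
resilient. If moreover all failure-free runs of $L$ are finite, then every run
of $P$ has finitely many ordinary steps.
\end{thm}
\begin{proof}
Let $L^\bullet$ be $L$ with an abort on every branching that has at least two
labels. Nothing is cancelled or raised in a failure-free run of $L^\bullet$, so
these runs are those of $L$. By Theorem~\ref{thm:main}, $L^\bullet$ is resilient.
Below we leave the added aborts implicit, and fix for each related pair one
clause of Definition~\ref{def:cover} that it satisfies.

Given a run $\pi$ of $P$, we build a run $\pi'$ of $L^\bullet$ that answers each
step by finitely many steps. After each answer the following will hold, up to a
renaming of channels.
\begin{itemize}
\item The agents of the two configurations are in bijection. The counterpart of
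  an agent $Q$ is a cover of $Q$, or, when $Q=H[\rho]$, a prefix $\rho'$ with
  $\rho\preceq^\circ\rho'$. Under clauses (4) and (5), the counterpart is the
  unresolved choice if $\pi$ raises $Q$ at some later time, and $\rho'$ otherwise.
\item Variables free in both an agent and its counterpart have equal values. This
  includes all linear variables of either, by (W5) and the definition of cover.
\item The cancelled endpoints agree, except on channels of which no agent holds
  an endpoint.
\end{itemize}
Whenever the runs launch related subterms, including at the start, we establish
this as follows. Descend by clause (2) through parallel compositions and
restrictions. Where clause (1) applies, crash all agents launched from the
covering subterm. This cancels the values of its free linear variables, and
otherwise only endpoints of channels local to it. Where clause (4) or (5)
applies to a thread that $\pi$ never raises, resolve the choice to the left at
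once.

Communications, choices and crashes of $\pi$ are copied. So are link failures,
when the variable is free in the counterpart. The raising of a thread is
answered according to its clause.
\begin{itemize}
\item Under (3), crash the counterpart if the thread has an abort. Otherwise both
  are bare prefixes with a single continuation, and the counterpart times out.
\item Under (4), resolve the choice to the right. This launches a cover of
  $\kil a\mid Q$, and the raising has the effect of launching $\kil a\mid Q$.
\item Under (5), resolve the choice to the right. Crash the agents launched from
  $G$, which cancels the subject, and those launched from $G'$. Use \rn{F-Link}
  to set $a$ to $\bot$ in the agents launched from $L'$, and then treat the launch
  of $L'$ as above.
\end{itemize}

Suppose that $\pi$ is fair. A thread $t'$ that stays for ever in $\pi'$ is the
counterpart of a thread $t$ that stays for ever in $\pi$. As $t$ is never raised,
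$t$ and $t'$ are both choices or begin with the same action. By the invariant,
whenever $t'$ is enabled at the end of an answer, $t$ is enabled at the
corresponding point of $\pi$. Hence $\pi'$ is fair. It is therefore complete, and
so is $\pi$.

Finally, suppose that all failure-free runs of $L$ are finite. Then $\pi'$ has a
finite complete companion, so it has finitely many threads by
Lemma~\ref{lem:embed}(a). Hence so has $\pi$.
\end{proof}

For instance, start from any live plain process. Replace any of its subterms by
the cancellations of their free linear variables, and put an abort on every
branching. By clauses (1)--(3), the result is resilient, however the liveness of
the original was established.

\subsection*{Progress}

Write $\Gamma\vdash_0L$ if the plain process $L$ is typed by the rules of
Figure~\ref{fig:typing} without \rn{Cancel} and \rn{Catch}, and with \rn{Net}
replaced by the rule \rn{Net$_0$}: infer $\Gamma\vdash_0L$ when $\Gamma$ is flat,
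consists of the free variables of $L$, and $\chi_\Gamma[L]$ is live.

\begin{lem}\label{lem:hascover}
If $\Gamma\vdash P$, then $P\preceq L$ and $\Gamma\vdash_0L$ for some $L$. The
second derivation uses \rn{Net$_0$} only if the first uses \rn{Net}.
\end{lem}
\begin{proof}
By induction on the derivation. We prove at the same time that if $P$ is a bare
prefix $\rho$, then $\rho\preceq^\circ\rho'$ and $\Gamma\vdash_0\rho'$ for some
$\rho'$.

For \rn{Cancel}, take $\chi(a:T)$. For a prefix rule, obtain $\rho'$ by covering
the continuations. Take $L=\rho'$, except for \rn{Bra}. In that case let $T$ be
the type of $a$, let $k$ be the default index and $L_k$ the corresponding
continuation of $\rho'$, and take
\[
 L=\rho'\sqcap\bigl(\chi(a:T)\mid\nw{ab}(L_k\mid\chi(b:\ov{T_k}))\bigr).
\]
This is a cover by clause (5), and it is typed by \rn{Res}, \rn{Mix} and
\rn{Sum}. For \rn{Catch}, let $\rho'$ come from the first premise and let $L'$
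cover the handler. Then $\rho'\sqcap(\chi(a:T)\mid L')$ is a cover by clause (4),
and it is typed by \rn{Mix} and \rn{Sum}. For \rn{Net}, take the given $L$. If
$P$ is a bare prefix, then $L$ is $\rho'$ or a choice with left side $\rho'$, and
in both cases $\chi_\Gamma[\rho']$ is live. The remaining rules are applied
unchanged to the covers of their premises.
\end{proof}

\begin{lem}\label{lem:plain}
If $\emptyset\vdash_0L$, then $L$ is live. If the derivation does not use
\rn{Net$_0$}, then all failure-free runs of $L$ are finite.
\end{lem}
\begin{proof}
The proof is given in Appendix~\ref{app:plain}.
\end{proof}

\begin{thm}[Progress]\label{thm:progress}
If $\emptyset\vdash P$, then $P$ is resilient. If the derivation does not use
\rn{Net}, and in particular if $P$ is typed in the system of~\cite{MV}, then
every run of $P$ has finitely many ordinary steps.
\end{thm}
\begin{proof}
Combine Lemmas~\ref{lem:hascover} and~\ref{lem:plain} with
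Theorem~\ref{thm:cover}.
\end{proof}

The theorem applies to an open process in every typed closing context. To
recover the one-step statement, suppose that $\Gamma\vdash P$, that $P$ has an
unguarded thread, and that $P$ cannot reduce. Close $P$ by placing a cancellation
at the peer of each variable of $\Gamma$. The result is typed and its empty run
is not complete, so some thread is enabled. This can only be due to one of the
added cancellations. Hence $P$ has a thread with a free subject, and it reduces
when given a partner.

\subsection*{Discussion}

Section~\ref{sec:example} showed that recovery points cannot be ignored in a
cyclic network. Four more examples show the limits of Theorem~\ref{thm:main}. We
use the deadlocked process
$\mathsf{Dead}=\nw{ab}\nw{cd}(\ov a.\ov c.\nil\mid d.b.\nil)$.

\smallskip
\emph{With recursion, recovery points matter even in a tree.} Let
\begin{align*}
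 A&=\ov a\triangleleft\mathsf{up}.\ov a\triangleleft\mathsf{down}.A &
 X&=b\triangleright\{\mathsf{up}.Y,\ \mathsf{down}.X\}\\
 Z&=b\triangleright\{\mathsf{up}.Z,\ \mathsf{down}.Z\} &
 Y&=b\triangleright\{\mathsf{up}.Y,\ \mathsf{down}.(\ov c.\nil\mid Z)\}
\end{align*}
The process $\nw{ab}\nw{cd}(A\mid X\mid d.\nil)$ is live. Let $A$ crash at once.
With default $\mathsf{down}$ its partner loops in $X$, and with default
$\mathsf{up}$ it loops in $Y$. Either way $d.\nil$ waits for ever. So the
extension to recursion anticipated in~\cite{MV} does not preserve liveness unless
branchings are protected.

\smallskip
\emph{No set of timeouts can be left out of the trials.} Fix $h\ge1$ and
$S\subseteq\{1,\dots,h\}$. Let $l_i=\mathsf{ko}$ for $i\in S$ and
$l_i=\mathsf{ok}$ otherwise, and let $l_i'$ be the other label. For $i\le h$ put
\begin{align*}
 R_i&=\nw{ab}\bigl(\ov b.\nil\mid
   \dc{a.\ov{e_i}\triangleleft\mathsf{ok}.\nil}{\ov{e_i}\triangleleft\mathsf{ko}.\nil}\bigr)\\
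 M_i&=\dc{f_i\triangleright\{l_i.M_{i+1},\ l_i'.Z_i\}}{Z_i}
\end{align*}
where $Z_i=\kil{f_{i+1}}\mid\dots\mid\kil{f_h}$ and $M_{h+1}=\mathsf{Dead}$. The
process $\nw{e_1f_1}\cdots\nw{e_hf_h}(R_1\mid\dots\mid R_h\mid M_1)$ has one
recovery point in each $R_i$ and no others. A fair trial is incomplete exactly
when the recovery points that time out are those indexed by $S$.

\smallskip
\emph{Liveness cannot be weakened to the ability to reduce.} Let two threads pass
an endpoint $b$ back and forth for ever, while $a.\mathsf{Dead}$ waits on its
peer. There are no recovery points, and without failures a step is always
possible. If the two threads crash, then $\mathsf{Dead}$ is launched and the
process is stuck.

\smallskip
\emph{Races must be excluded.} Suppose that we add a thread $a.P+b.Q$ which takes
a signal from whichever endpoint offers one. With primes marking peers, consider
\[
 \bigl(a.(\ov c.\nil\mid b.\nil)+b.\mathsf{Dead}\bigr)\;\mid\;\ov{a'}.\nil
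 \;\mid\;c'.\ov d.\nil\;\mid\;d'.\ov{b'}.\nil .
\]
Without failures the signal on $b'$ comes too late to win, and the process is
live. If the third thread crashes, the fourth skips its input, and its signal may
win. Neither $a'$ nor $b'$ has been cancelled, so no handler on the first thread
would help.

\section{Related work and future plans}\label{sec:related}

We discuss cancellation in trees, failures in multiparty sessions, and methods
for failure-free liveness, in that order.

The calculus, its cancellation rules and all typing rules except \rn{Sum} and
\rn{Net} are due to Mostrous and Vasconcelos~\cite{MV}. They also suggest proving
normalisation by Girard's biorthogonality method~\cite{Girard}. Our appendix uses
that standard method, and termination results for tree-shaped linear sessions
are well known~\cite{PCPT}. Fowler et al.~\cite{EGV} prove deadlock freedom,
confluence and termination for an asynchronous functional language with
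cancellation. Cancelling all the endpoints of a failed computation, as our
crashes and aborts do, is part of their design. Caires and P\'erez~\cite{CaP}
give a logical account of sessions that may be unavailable. These guarantees
rely on the acyclic composition inherited from linear logic.

The closest result is that of Lagaillardie, Neykova and Yoshida~\cite{AMPST}.
Their affine multiparty calculus has recursion and spontaneous failures, and
they obtain liveness from types that do not mention failure. As in the framework
of Scalas and Yoshida~\cite{SY}, the guarantee is for processes that each play
one role in a single session, and a cancellation ends that whole session.
Theorem~\ref{thm:main} allows sessions to be created, interleaved and delegated
freely, and lets survivors continue to talk to one another. It also gives a
necessary and sufficient condition for arbitrary handlers. Fowler and
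Hu~\cite{Maty} prove global progress with cascading failures for event-driven
actors that take part in many sessions, assuming that event handlers terminate;
their language has no explicit channels. Barwell et al.~\cite{BSYZ} add
crash-handling branches to types, and model check a state space that includes
the crashes. Bartl, Linne and Peters~\cite{BLP} also record unreliability in
types, and treat interleaving by excluding cyclic dependencies between sessions.
In our setting crashes and link failures never have to be explored.

There are many methods for failure-free cyclic networks, including type systems
for lock freedom~\cite{Kob,Pad} and global types, whose relation to fairness and
to races is studied by van Glabbeek, H\"ofner and Horne~\cite{GHH}. Kokke and
Dardha~\cite{KD} combine priorities with cancellation in a library for
deadlock-free programming. By Theorem~\ref{thm:cover}, a method that establishes
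liveness of plain processes needs no new soundness proof to cope with
cancellation: it can be applied to a cover. Two older ideas lie behind our
argument. One is that the behaviour of a race-free network does not depend on
the schedule~\cite{Kahn}. The other is to shut a network down by propagating a
signal along its channels~\cite{Welch}.

Two questions are left open. Our communication is synchronous, as in~\cite{MV},
and it would be useful to have the same theorem for buffered channels. Also,
rule \rn{Net} is restricted to flat interfaces, although
Theorems~\ref{thm:main}--\ref{thm:cover} have no such restriction. A component
that exports endpoints would need richer tests than $\chi_\Gamma$, since its
partner can interleave the sessions it receives.

\appendix
\section{Liveness of Typed Plain Processes}\label{app:plain}

We prove Lemma~\ref{lem:plain}. In this appendix all processes are plain and all
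runs are failure-free. A configuration then contains no $\bot$ and no cancelled
endpoint, and we read it as a closed process. We freely rearrange parallel
compositions and restrictions, which does not affect runs.

The argument is made twice. For the first assertion of the lemma, \emph{good}
means live. For the second it means live with only finite runs, and the case
\rn{Net$_0$} is omitted.

\subsection*{Closure properties}

A \emph{frame} is a context $E=\nw{a_1b_1}\cdots\nw{a_nb_n}([\,]\mid R)$ that
binds all free variables of $R$. It is a \emph{server frame} if $R$ is a parallel
composition of servers.

\begin{lem}\label{lem:good}
The following hold for closed processes.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P\mid Q$ is good if and only if $P$ and $Q$ are. A process without
  unguarded threads is good.
\item If a communication leads from $P$ to a good process, then $P$ is good. If
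  both resolutions of one unguarded choice of $P$ lead to good processes, then
  $P$ is good.
\item Let $E$ be a server frame and $E'$ a copy of it with fresh variables. Let
  $\theta$ map the variables of $E'$ to those of $E$. If no linear variable of
  $E$ or $E'$ is free in $P$, then $E[E'[P]]$ is good if and only if $E[P\theta]$
  is.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The runs of $P\mid Q$ are the interleavings of a run of $P$ and a run of $Q$.
An interleaving is fair, complete or finite exactly when both parts are, and
every process has a fair run. A process without unguarded threads has only the
empty run.

(b) The step in question remains possible until it is taken, and it commutes with
all steps taken before it. A fair run must take it. Moving it to the front gives
a fair run of a good process, so the original run is complete. An infinite run,
whether or not it takes the step, would give an infinite run after that step.

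(c) The servers of the frames never change. By (W4), other agents only ever hold
shared endpoints of the frames. Such an endpoint can be the subject only of a
request. The request is accepted by a server of its own frame exactly when its
image under $\theta$ is accepted by the corresponding server of $E$. Hence
identifying the two frames matches runs step for step, in both directions, and
preserves threads and their being enabled.
\end{proof}

\subsection*{Interpretation of types}

Let $P$ and $Q$ have at most the free variables $a$ and $b$, respectively, of the
sorts of $T$ and $\ov T$. They are \emph{orthogonal} if $\nw{ab}(P\mid Q)$ is
good. Write $X^\perp$ for the set of processes orthogonal to all members of $X$.
By induction on the size of $T$ we define a set $\sem{a:T}$ of processes with at
most $a$ free, such that $\sem{b:\ov T}=\sem{a:T}^\perp$.

Let $\sem{a:\tend}$ consist of the processes orthogonal to $\nil$. No
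communication is possible on a channel with two shared endpoints. So, as in
Lemma~\ref{lem:good}(a), two processes are orthogonal at type $\tend$ exactly
when both belong to this set. Since the set contains $\nil$, it is its own
orthogonal.

For output, selection and accept types, define sets of \emph{generators}, where
$E$ ranges over frames that bind only fresh variables:
\begin{align*}
 V(a:{!}T.U)&=\{\nw{cd}(E[\ov a c.P]\mid R)\;:\;E[P]\in\sem{a:U},\ R\in\sem{d:\ov T}\}\\
 V(a:\oplus\{l_i:T_i\}_{i\in I})&=\{E[\ov a\triangleleft l_k.P]\;:\;k\in I,\ E[P]\in\sem{a:T_k}\}\\
 V(a:\acc T)&=\{E[\acc a(x).P]\;:\;E\text{ a server frame},\ E[P]\in\sem{x:T}\}
\end{align*}
For each such type $S$, put $\sem{a:S}=V(a:S)^{\perp\perp}$ and
$\sem{b:\ov S}=V(a:S)^\perp$.

A \emph{closure} of $\Gamma=a_1:T_1,\dots,a_n:T_n$ is a frame
\[
 \nw{a_1b_1}\cdots\nw{a_nb_n}([\,]\mid R_1\mid\dots\mid R_n)
 \qquad\text{with }R_i\in\sem{b_i:\ov{T_i}}.
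\]
For $P$ with free variables in $\Gamma$, write $\Gamma\models P$ if $E[P]$ is
good for every closure $E$ of $\Gamma$. We use two consequences of the
definitions. First, for $a$ not in $\Gamma$, we have $\Gamma,a:T\models P$
exactly when $E[P]\in\sem{a:T}$ for all closures $E$ of $\Gamma$. Second,
wherever $\ov{T_i}$ has generators, it suffices to let $R_i$ range over them.
This follows from $V^{\perp\perp\perp}=V^\perp$, one index at a time. Note that
closing variables of request type with generators gives a server frame.

\begin{lem}[Contraction]\label{lem:contr}
Let $a,a'$ be distinct and not in $\Gamma$. If
$\Gamma,a:\req T,a':\req T\models P$, then $\Gamma,a:\req T\models P\{a/a'\}$.
\end{lem}
\begin{proof}
Close $\Gamma$ arbitrarily and close $a$ with a generator. The hypothesis applies
with a second copy of that generator at $a'$, and Lemma~\ref{lem:good}(c)
identifies the two copies.
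\end{proof}

\subsection*{Proof of Lemma~\ref{lem:plain}}

It suffices to show that every rule of $\vdash_0$ preserves $\models$. By
renaming apart and applying Lemma~\ref{lem:contr} afterwards, we may assume that
all unions of interfaces are disjoint.

\Case \rn{Nil}, \rn{Mix}, \rn{Weak}. Use Lemma~\ref{lem:good}(a). For \rn{Weak},
the additional component is a member of $\sem{b:\tend}$, or a generator
consisting of servers. In both cases it is good once its channel is restricted.

\Case \rn{Sum}. Use Lemma~\ref{lem:good}(b).

\Case \rn{Res}. Closing $\Gamma$ and $\Delta$ turns the premises into members of
$\sem{a:T}$ and $\sem{b:\ov T}$, which are orthogonal.

\Case \rn{Out}, \rn{Sel}, \rn{Acc}. Close all variables except the subject, using
generators in the case of \rn{Acc}. By the premise, the result is a generator for
the type of the subject.

\Case \rn{In}, \rn{Bra}. Close the subject with a generator and the other
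variables arbitrarily. The prefix can communicate with the generator. The result
is the process of a premise inside a closure of its interface, so it is good.
Apply Lemma~\ref{lem:good}(b).

\Case \rn{Req}. Close $\Gamma$ with $E_0$, close $a$ with a generator
$E[\acc b(x).Q]$, and close $c$ with $R\in\sem{d:\ov T}$. One communication leads
to
\[
 E_0[P]\;\mid\;\nw{ab}\nw{cd}\bigl(E[\acc b(x).Q\mid Q\{c/x\}]\mid R\bigr).
\]
By Lemma~\ref{lem:good}(c), this is good if and only if
\[
 E_0[P]\;\mid\;\nw{ab}E[\acc b(x).Q]\;\mid\;\nw{cd}\bigl(E[Q\{c/x\}]\mid R\bigr)
\]
is good. The first component is good by the premise. The second has no unguarded
thread. The third is good because $E[Q\{c/x\}]\in\sem{c:T}$. Conclude by
Lemma~\ref{lem:good}(a) and (b).

\Case \rn{Net$_0$}. Let $E$ be a closure of the flat interface $\Gamma$, with
components $R_i$. The preceding cases show that
$\chi(a_i:T_i)\in\sem{a_i:T_i}$. So $\nw{a_ib_i}(\chi(a_i:T_i)\mid R_i)$ is live,
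and we call it the \emph{test} of $R_i$. The test of $L$ is $\chi_\Gamma[L]$,
which is live by assumption. Let $\pi$ be a fair run of $E[L]$. Each of its
agents descends from $L$ or from some $R_i$, which we call its \emph{side}.

We show, by induction along $\pi$, that the only steps between two sides are
\rn{R-Bra} steps on the sessions $a_ib_i$, and that they follow the types $T_i$.
Assume this up to some point. No value has then crossed between sides. The steps
of each side form a run of its test, in which the characteristic processes
resolve their choices only when needed. Let $U_i$ be what remains of $T_i$, and
consider a thread whose subject is a current endpoint of session $i$. Then
$U_i\ne\tend$, and the thread selects a label of $U_i$ or offers all its labels,
as the type prescribes for that side. Indeed, otherwise the run of the test would
extend to a fair run in which this thread is never removed; if a label is
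missing, let the characteristic process select it. Every step between sides
involves such a thread, so the induction goes through. It also follows that two
such threads at opposite ends of a session can communicate.

Types are finite, so from some point on there is no step between sides, and the
$U_i$ are constant. Suppose that $U_i\ne\tend$. Then the side of $R_i$ eventually
has a thread whose subject is its current endpoint of session $i$. If it did not,
its steps, together with the pending choices of the characteristic process, would
form a fair run of its test in which the characteristic process waits for ever.
This thread is never removed. By fairness of $\pi$, the side of $L$ therefore
never has a thread on the opposite endpoint. Nor does it have a thread on a
session with $U_i=\tend$.

Hence the steps of the side of $L$, together with the pending choices of the
characteristic processes, form a fair run of $\chi_\Gamma[L]$. This run is
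complete. So every thread on the side of $L$ is removed, and every $U_i$ is
$\tend$. The steps of each $R_i$ then form a fair run of its test, which is
complete as well. Thus $\pi$ is complete. \qed

\end{document}
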